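\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Diff}{\mathfrak D}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\fw}{\mathfrak w}
\newcommand{\tb}{\widetilde b}
\newcommand{\tB}{\widetilde B}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

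\title[Symplectic reflection algebras of binary dihedral type]
{Symplectic reflection algebras of binary dihedral type: Coulomb branches and a Drinfeld type presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset SL_2(\C)$ be the binary dihedral group of type $D_N$. For every $n$ and all parameters, we identify the spherical symplectic reflection algebra of $S_n\ltimes\Gamma^n$ with the quantized Coulomb branch of the $Sp(2n)$ gauge theory with one antisymmetric and $N$ fundamental hypermultiplets. We then present the limit $n\to\infty$, the deformed double current algebra of $\Gamma$, by generators and relations. It is a shifted twisted form of the affine Yangian of $\mathfrak{gl}_1$, with inhomogeneous quadratic and cubic relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

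Let $\Gamma\subset SL_2(\C)$ be a finite group and let $\Gamma_n=S_n\ltimes\Gamma^n$. The spherical symplectic reflection algebras of Etingof and Ginzburg \cite{EG02} quantize $\Sym^n(\C^2/\Gamma)$. As $n$ grows they converge to the deformed double current algebra of Etingof, Kalinov and Rains \cite{EKR23}, which deforms the enveloping algebra of the Lie algebra of $\Gamma$-invariant Hamiltonians on the plane. Being defined by an idempotent and a limit, it does not come with generators and relations. Presentations were found in \cite{EKR23} for $|\Gamma|\le2$. The analogous algebras with $\mathfrak{sl}_r$ in place of $\mathfrak{gl}_1$ go back to Guay \cite{Gu10}.

The cyclic groups are well understood. Kodera and Nakajima \cite{KN18} proved that their spherical algebras are quantized Coulomb branches in the sense of Braverman, Finkelberg and Nakajima \cite{BFN18}, and that they are quotients of shifted affine Yangians of $\mathfrak{gl}_1$; see also \cite{We19,BEF20}. A cyclic group preserves a polarization of $\C^2$, which supplies Dunkl operators and a triangular decomposition. A non-abelian $\Gamma$ preserves no polarization.

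For the binary dihedral group of type $D_N$, it was predicted in \cite{BHOO97} that $\Sym^n(\C^2/\Gamma)$ is the Coulomb branch of an $Sp(2n)$ gauge theory. For $n=1$ this is proved in \cite{BFN18}, and the quantized algebras were written as difference operators by Boddington \cite{Bo06}. For $N=4$, difference operators arise from degenerate double affine Hecke algebras and multivariable Wilson polynomials \cite{EGO06,Gr09,vD95}; a $K$-theoretic version of this case is studied by Yoshida \cite{Yo25}. To our knowledge, neither the quantized statement for general $(n,N)$ nor a Drinfeld type presentation of the limit for a non-abelian $\Gamma$ was available.

\subsection{Goal}

We solve both problems for all binary dihedral groups. The three exceptional subgroups of $SL_2(\C)$ are not treated here.

\subsection{Finite rank}

Fix $N\ge4$, $m=(m_1,\dots,m_N)\in\C^N$ and $t\in\C$. We use throughout the notation
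\begin{gather*}
p(z)=\prod_{k=1}^N(z-m_k),\qquad \beta=t(1-t),\qquad \psi(y)=1+\frac{\beta}{y^2-\frac14},\\
g(y)=(y+1)(y-t)(y+t-1)=y^3+(\beta-1)y+\beta,\qquad S(y)=-\frac{g(y)}{g(-y)}.
\end{gather*}
We introduce an algebra $\A_n(m,t)$ generated by explicit difference operators of Wilson type in $n$ variables. It is the quantized Coulomb branch of
\[
\big(Sp(2n),\ \Lambda^2\C^{2n}\oplus(\C^{2n})^{\oplus N}\big);
\]
see Proposition~\ref{prop:coulomb}. Theorem~\ref{thm:SRA} identifies it with the spherical symplectic reflection algebra of $\Gamma_n$, with an explicit dictionary that reaches all parameters. The proof uses Losev's classification of quantizations \cite{Lo22}, and his method of matching parameters by completing along symplectic leaves of codimension $2$ \cite{Lo12a,Lo12b}.

\subsection{Infinite rank}

The operators satisfy relations in which $n$ appears only as a scalar $\nu$. These define an algebra $\Y(m,t,\nu)$; see Definition~\ref{def:Y}. Theorem~\ref{thm:main} gives a PBW basis of $\Y(m,t,\nu)$ for all parameters. It also identifies this algebra with the deformed double current algebra, taken as an ultraproduct, that is, at transcendental rank $\nu$.

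For $t\ne0,1$ the presentation is short. The generators are elements $\tb(f)$, linear in $f\in\C[z]$, and the commuting coefficients of an even series $\Theta(u)$ whose first two coefficients are scalars. Writing $\tB_r$ for $r$-fold products of the $\tb$'s and $\CT$ for the constant term at $u=\infty$, the relations are
\begin{align}
\tb(f)\,\Theta(u)&=\Theta(u)\,\tb\big(S(u-z)S(-u-z)f\big),\label{I1}\\
\tB_2\big(g(z_1-z_2)f\big)&=\frac1{4\beta}\CT f(u,-u)\Theta(u),\label{I2}\\
\tB_3\big((z_1-2z_2+z_3)f\big)&=\CT\,\Theta(u)\,\tb\Big(\frac{z\,f(u,-u,z)}{g(z+u)g(z-u)}\Big),\label{I3}
\end{align}
for symmetric polynomials $f$ in $1$, $2$ and $3$ variables respectively.

The left sides of \eqref{I2}--\eqref{I3} are the relations of the positive half of the affine Yangian of $\mathfrak{gl}_1$ \cite{AS13,Ts17}. Presentations that deform the current relations of a half by lower terms were introduced for affine $\imath$quantum groups by Lu and Wang \cite{LW21}. We use their technique of bounding such an algebra by a filtration that discards the lower terms. Shifted versions of those algebras and their links with Coulomb branches are studied in \cite{LWW26,SSWX26}, and twisted quiver algebras in \cite{Ba26}.

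\subsection{Applications}

The presentation shows that for $t\neq0,1$ the $N+2$ parameters of the deformed double current algebra reduce to two, and that these two carry a triality symmetry (Corollary~\ref{cor:triality}). In finite rank we obtain a faithful polynomial representation of the spherical algebra, and we find that its skew field of fractions does not depend on the parameters (Corollary~\ref{cor:skew}).

\subsection{Organization}

Section~\ref{sec:coulomb} introduces $\A_n(m,t)$ and compares it with the Coulomb branch. Section~\ref{sec:SRA} compares it with the symplectic reflection algebra. Section~\ref{sec:main} states the presentation and proves it, assuming that the relations hold in $\A_n(m,t)$. They are verified in Section~\ref{sec:verify}. Section~\ref{sec:variants} contains a variant of the presentation and the two corollaries.

\section{Difference operators and Coulomb branches}\label{sec:coulomb}

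In this section we write down generators of the quantized Coulomb branch and compute its classical limit.

\subsection{The Poisson algebra}

Let $\Gamma$ act on $\C[X,Y]$ through the generators $(X,Y)\mapsto(\zeta X,\zeta^{-1}Y)$, with $\zeta$ a primitive $(2N-4)$th root of unity, and $\sigma:(X,Y)\mapsto(\sqrt{-1}\,Y,\sqrt{-1}\,X)$. Put
\[
x=XY,\qquad T=(X/Y)^{N-2},\qquad \xi=X^{2N-4}=x^{N-2}T,
\]
so that $\sigma(x)=-x$ and $\sigma(T)=T^{-1}$. We give $X$ and $Y$ degree $\frac12$, and scale the symplectic form $\omega$ so that $\{T,x\}=T$.

The algebra $\OO=\C[X,Y]^\Gamma$ has the basis $x^{2k}$, $(1+\sigma)(\xi^jx^k)$, for $j\ge1$ and $k\ge0$. Set
\[
\varphi_k=\tfrac14(1+\sigma)(\xi x^k),\qquad \varphi_{j,k}=\{\varphi_0,-\}^{j-1}\varphi_{k+j-1}.
\]
The term of $\varphi_{j,k}$ with the highest power of $T$ is a nonzero multiple of $\xi^jx^k$. Hence
\begin{equation}\label{eq:basisO}
x^{2k}\quad(k\ge1),\qquad \varphi_{j,k}\quad(j\ge1,\ k\ge0)
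\end{equation}
form a homogeneous basis of $\OO_{>0}$.

Let $\OO_n=(\OO^{\otimes n})^{S_n}$. The map $\varphi\mapsto\varphi^{(n)}=\sum_i\varphi(x_i,T_i)$ is a Lie algebra homomorphism $\OO\to\OO_n$. The monomials with at most $n$ factors $\varphi^{(n)}$, for $\varphi$ in \eqref{eq:basisO}, form a basis of $\OO_n$, since they are triangular with respect to the symmetrized tensors.

A \emph{quantization} of $\OO_n$ is a filtered algebra with $[F_d,F_{d'}]\subset F_{d+d'-1}$, together with a graded Poisson isomorphism of its associated graded with $\OO_n$.

\subsection{The operators}

Let $\Diff_n=\C(x_1,\dots,x_n)\rtimes\Z^n$, where the generator $T_i$ of $\Z^n$ shifts $x_i$ by $1$. We filter it by the degree of the coefficients, so that $\OO_n$ is a Poisson subalgebra of $\gr\Diff_n$. Let $W$ be the group of signed permutations and let $\Lambda_n=\C[x_1,\dots,x_n]^W$.

Put $I=\{\pm1,\dots,\pm n\}$, $x_{-i}=-x_i$, $T_{-i}=T_i^{-1}$ and $z_a=x_a+\frac12$. For $a\in I$, define
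\begin{equation}\label{eq:D}
D_a=\frac{p(z_a)}{2x_a(2x_a+1)}\prod_{c\in I,\ c\ne\pm a}\frac{x_a-x_c+t}{x_a-x_c}\;T_a,
\qquad
D_0=-\frac{p(0)}{2\beta}\prod_{i=1}^n\psi(x_i).
\end{equation}
For $q\in\C[x^2]$ and $f\in\C[z]$, set
\begin{equation}\label{eq:gens}
P(q)=\sum_{i=1}^nq(x_i),\qquad
b(f)=\sum_{a\in I}f(z_a)D_a+f(0)\Big(D_0+\frac{p(0)}{2\beta}\Big).
\end{equation}
The last bracket is a polynomial in $\beta$, so $b(f)$ is defined for every $t$. Let $\A_n=\A_n(m,t)\subset\Diff_n^W$ be the subalgebra generated by the operators \eqref{eq:gens}. We write
\begin{equation}\label{eq:roots}
b_k=b(z^k),\qquad b_{j,k}=(\ad b_0)^{j-1}b_{k+j-1}.
\end{equation}
The symbols of these operators are $\varphi_k^{(n)}$ and $\varphi_{j,k}^{(n)}$.

\begin{lemma}\label{lem:poly}
The algebra $\A_n$ preserves $\Lambda_n$ and acts on it faithfully.
\end{lemma}

\begin{proof}
Let $F\in\Lambda_n$. Then $b(f)F$ is $W$-invariant, with at most simple poles along the reflection hyperplanes and the hyperplanes $z_a=0$. Invariance excludes the former. On $z_a=0$ we have $T_aF=F$, and the coefficients of $D_a$ and $D_0$ have the opposite residues $\mp\frac12p(0)\prod_{i\ne|a|}\psi(x_i)$. So $b(f)F$ is a polynomial. The action is faithful because $\Lambda_n$ separates the $\Z^n$-translates of a very general point.
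\end{proof}

\subsection{The Coulomb branch}

Let $\mathcal C_n$ be the quantized Coulomb branch of the group $Sp(2n)$ and the representation $\Lambda^2\C^{2n}\oplus(\C^{2n})^{\oplus N}$. We take $\hbar=1$ and one complex flavor parameter for each of the $N+1$ summands. We recall the following facts from \cite[\S\S2, 5, 6]{BFN18} and \cite[Appendix A]{BFN19}; for the action on $\Lambda_n$ see \cite{HKW23}.

\begin{enumerate}
\item[(C1)] The algebra $\mathcal C_n$ is filtered by half the homological degree. Its associated graded is commutative, with Hilbert series given by the monopole formula. In our case the weights of $\Lambda^2\C^{2n}$ cancel the short roots, and the formula reads
\[
\sum_{\mu_1\ge\dots\ge\mu_n\ge0}\mathsf q^{(N-2)(\mu_1+\dots+\mu_n)}\operatorname{Hilb}_{\mathsf q}\C[x_1,\dots,x_n]^{W_\mu},
\]
where $W_\mu$ is the stabilizer of the coweight $\mu$.
\item[(C2)] Localization gives a filtered embedding $\mathcal C_n\to\Diff_n^W$. The image contains $\Lambda_n$, with its degree filtration, and preserves $\Lambda_n$. It is a free $\Lambda_n$-module, and it spans $\Diff_n^W$ over the fraction field of $\Lambda_n$.
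\item[(C3)] Let $\mu=(1,0,\dots,0)$, and let $f$ be a $W_\mu$-invariant polynomial of degree $k$. Then $F_{k+N-2}\,\mathcal C_n$ contains an element that differs by a rational function from $\sum_{w\in W/W_\mu}w(f\,e_\mu T_1)$. The numerator of $e_\mu$ has one linear factor for each weight $\chi$ of the representation with $\langle\chi,\mu\rangle=-1$. Its denominator is the Euler class $2x_1(2x_1+1)\prod_{j>1}(x_1^2-x_j^2)$ of the tangent space to the Schubert cell.
\end{enumerate}
We name the flavor parameters so that the factors of the numerator are, up to sign, $z_1-m_k$ and $x_1\pm x_j+t$. Then $e_\mu T_1=\pm D_1$.

\begin{proposition}\label{prop:coulomb}
We have $\A_n=\mathcal C_n$, and its filtration is induced from $\Diff_n$. This algebra is a quantization of $\OO_n$. The space $F_d\A_n$ is spanned by the ordered monomials in the $P(x^{2k})$ and $b_{j,k}$ of total degree at most $d$.
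\end{proposition}

\begin{proof}
By (C3), $b_k$ differs by a rational function from an element of $F_{k+N-2}\,\mathcal C_n$. Applying both operators to $1$, we see from (C2) and Lemma~\ref{lem:poly} that this function lies in $\Lambda_n$. Its degree is at most $k+N-2$, so $b_k\in F_{k+N-2}\,\mathcal C_n$.

It follows that the image of the Poisson homomorphism $\gr\mathcal C_n\to\gr\Diff_n$ contains $\varphi^{(n)}$ for all $\varphi$ in \eqref{eq:basisO}. Hence it contains $\OO_n$. The series in (C1) is the Hilbert series of $\Sym^n\big(\C[x^2]\oplus\bigoplus_{j\ge1}\xi^j\C[x]\big)$, and therefore of $\OO_n$. So $\gr\mathcal C_n$ maps isomorphically onto $\OO_n$, and all the assertions follow.
\end{proof}

\section{Symplectic reflection algebras}\label{sec:SRA}

In this section we identify $\A_n$ with a spherical symplectic reflection algebra. We treat $n=1$ by hand and reduce the general case to it.

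\subsection{The isomorphism}

The group $\Gamma_n$ acts on $V=(\C^2)^n$. Its symplectic reflections are the elements $\gamma\ne1$ of the $n$ copies of $\Gamma$ and the conjugates of a transposition. For such an $s$, let $\omega_s$ be the form with kernel $\ker(1-s)$ that equals $\omega$ on the image of $1-s$. Given a class function $\bc$ on the symplectic reflections, $H_\bc(\Gamma_n)$ is the quotient of $T(V)\rtimes\Gamma_n$ by
\[
[v,v']=\omega(v,v')+\sum_s\bc(s)\,\omega_s(v,v')\,s\qquad(v,v'\in V).
\]
Let $e$ be the averaging idempotent of $\Gamma_n$. Then $eH_\bc(\Gamma_n)e$ is a quantization of $\OO_n$ \cite{EG02}.

Label the McKay graph of $\Gamma$ as follows. The vertices $2,\dots,N-2$ form a chain, $0$ and $1$ are attached to $2$, and $N-1$ and $N$ are attached to $N-2$. Let $V_k$ be the irreducible representation at the vertex $k$, with $V_0$ trivial. Put
\[
\lambda_0=1-m_1-m_2,\qquad\lambda_k=m_k-m_{k+1}\quad(1\le k<N),\qquad\lambda_N=m_{N-1}+m_N.
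\]
These are exactly the tuples with $\sum_k\lambda_k\dim V_k=1$. So the equations
\begin{equation}\label{eq:dictionary}
\bc(\text{transposition})=2t,\qquad
\tr_{V_k}\Big(1+\sum_{\gamma\ne1}\bc(\gamma)\gamma\Big)=|\Gamma|\,\lambda_k\quad(0\le k\le N)
\end{equation}
define a parameter $\bc=\bc(m,t)$, and every parameter arises in this way.

\begin{theorem}\label{thm:SRA}
For all $n\ge1$, $m$ and $t$, there is an isomorphism of filtered algebras $\A_n(m,t)\cong eH_{\bc(m,t)}(\Gamma_n)e$.
\end{theorem}

The proof occupies \S\S\ref{subsec:rank1}--\ref{subsec:proofSRA}.

\subsection{Rank one}\label{subsec:rank1}

The following is a form of the result of \cite{Bo06}. We include a proof in order to fix the parameters.

\begin{proposition}\label{prop:rank1}
Theorem~\ref{thm:SRA} holds for $n=1$.
\end{proposition}

\begin{proof}
By \cite{CBH98}, $eH_\bc(\Gamma)e$ is the algebra $e_0\Pi^\lambda e_0$ of loops at $0$ in the deformed preprojective algebra, where $F_d$ is spanned by the loops of length at most $2d$. The relation of $\Pi^\lambda$ at the vertex $k$ says that the sum of the loops of length $2$ through the larger neighbors, minus the sum of those through the smaller neighbors, is $\lambda_k$.

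Put $z=x+\frac12$, and define operators on $\C[x]$ by
\[
(\partial F)(x)=\frac{F(x)-F(-x)}{2x},\qquad(\partial'F)(x)=\frac{F(x)-F(-1-x)}{2z}.
\]
Place $\C[x^2]$ at the vertices $0,1$, place $\C[z^2]$ at $N-1,N$, and place $\C[x]$ at the others. Let the arrows act as follows, where $3\le k\le N-2$.
\[
\begin{array}{c|c|c}
\text{edge }(i,j)&i\to j&j\to i\\\hline
(0,2)&1&\partial\circ(z-m_1)(z-m_2)\\
(1,2)&z+m_1-1&\partial\circ(z-m_2)\\
(k-1,k)&1&z-m_k\\
(N-2,N-1)&\partial'\circ(z+m_N)&z-m_{N-1}\\
(N-2,N)&\partial'&(z-m_{N-1})(z-m_N)
\end{array}
\]
The loops of length $2$ at $0,1,N-1,N$ act by $\lambda_0,\lambda_1,-\lambda_{N-1},-\lambda_N$. We have $\partial\circ(x-\alpha)+(x+\alpha)\partial=1$ for any scalar $\alpha$, and likewise for $\partial'$ and $z$. Hence at a vertex $2\le k\le N-2$ the two sums of loops are $z-m_{k+1}$ and $z-m_k$. We have thus defined a $\Pi^\lambda$-module, and a representation $\rho$ of $e_0\Pi^\lambda e_0$ on $\C[x^2]$.

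The loop from $0$ to $1$ and back has length $4$, and acts by $x^2-(m_1-\frac12)^2$. The loop from $0$ to $N$ and back has length $2(N-2)$, and acts by
\[
\partial\circ p(z)\,\partial'=\sum_{a=\pm1}\frac{p(z_a)}{2x_a(2x_a+1)}(1-T_a).
\]
This is $-b_0$ plus an even polynomial of degree at most $N-2$. So $x^2\in\rho(F_2)$ and $b_0\in\rho(F_{N-2})$. Since $[b_k,x^2]=2b_{k+1}$, Proposition~\ref{prop:coulomb} gives $\rho(F_d)\supset F_d\A_1$ for all $d$. The spaces $F_d$ and $F_d\A_1$ have the same dimension, so $\rho$ is a filtered isomorphism onto $\A_1$.
\end{proof}

\subsection{Completions}

Let $n\ge2$. There are two symplectic leaves of codimension $2$ in $V/\Gamma_n$, with stabilizers $G_1=\Gamma$ and $G_2=\Z/2$. Write $A_i(\bc)=eH_\bc(G_i)e$ for the corresponding quantization of $\C[X,Y]^{G_i}$.

For a filtered algebra $A$, let $R(A)=\bigoplus_d\hbar^dF_d$ be its Rees algebra. If $A$ quantizes $\C[X,Y]^{G_i}$, let $B(A)$ be the completion by degree of $\mathbb W\otimes_{\C[\hbar]}R(A)$, where $\mathbb W$ is the homogenized Weyl algebra on $2n-2$ generators of degree $\frac12$. We use two theorems of Losev.

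\begin{enumerate}
\item[(L1)] \cite[\S3]{Lo22} Every quantization of $\OO_n$ is isomorphic to some $eH_\bc(\Gamma_n)e$. The isomorphism class of this quantization depends only on the isomorphism classes of the quantizations $A_1(\bc)$ and $A_2(\bc)$.
\item[(L2)] \cite[Theorem 1.2.1]{Lo12a} The completion of $R(eH_\bc(\Gamma_n)e)$ at a point of the $i$th leaf is isomorphic to $B(A_i(\bc))$ over $\C[[\hbar]]$.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
Let $A,A'$ be quantizations of $\C[X,Y]^{G_i}$. If $B(A)\cong B(A')$ over $\C[[\hbar]]$, then $A\cong A'$ as filtered algebras.
\end{lemma}

\begin{proof}
Identify both completions with one algebra $B$. The two gradings give Euler derivations $E$ and $E'$, and $E'-E$ is $\C[[\hbar]]$-linear. We have $B/\hbar B=\C[[V]]^{G_i}$. The extension $\C[[V]]$ is the largest one that is \'etale in codimension $1$, so automorphisms and continuous derivations of $B/\hbar B$ lift to it. This has two consequences. First, modulo $\hbar$, $E$ and $E'$ are the Euler fields of two formal coordinate systems on $V$, so $E'-E$ vanishes to second order at the origin. Second, every continuous Poisson derivation of $B/\hbar B$ is Hamiltonian.

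Subtracting a Hamiltonian derivation, dividing by $\hbar$ and repeating, we obtain
\[
E'-E=\hbar^{-1}\ad(a_0+\hbar a_1+\hbar^2a_2+\cdots).
\]
We may take each $a_k$ to have terms of positive $E$-degree only, and $a_0$ to have terms of degree greater than $1$ only. Thus $E'-E$ strictly raises the $E$-degree. The two gradings therefore split the same filtration of $B$, and $\mathbb W\otimes R(A)\cong\mathbb W\otimes R(A')$ as graded $\C[\hbar]$-algebras. Taking the centralizer of the part of degree $\frac12$ gives a graded isomorphism $R(A)\cong R(A')$.
\end{proof}

\begin{lemma}\label{lem:slices}
For $i=1,2$, the completion of $R(\A_n(m,t))$ at a suitable point of the $i$th leaf is isomorphic to $B(A_i(\bc(m,t)))$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the spherical rational Cherednik algebra of $S_2$ on the plane with coordinates $T_1,T_2$, localized at $T_1T_2$. Its Dunkl operators are $\partial/\partial T_j+t(T_j-T_{j'})^{-1}(1-s)$, for $\{j,j'\}=\{1,2\}$, which corresponds to $\bc(s)=2t$. It is the quantized Coulomb branch of $(GL_2,\mathfrak{gl}_2)$ \cite{KN18}. Thus it embeds in $\Diff_2$, with $\gr\mathcal S=\C[x_1,x_2,T_1^{\pm1},T_2^{\pm1}]^{S_2}$, and it contains $\C[x_1,x_2]^{S_2}$ and the operators
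\begin{equation}\label{eq:GL2}
f(x_1,x_2)\frac{x_1-x_2\pm t}{x_1-x_2}T_1^{\pm1}+f(x_2,x_1)\frac{x_2-x_1\pm t}{x_2-x_1}T_2^{\pm1}
\end{equation}
for all polynomials $f$. Consider the subalgebras
\[
\mathcal L_1=\A_1\otimes\bigotimes_{j\ge2}\C\langle x_j,T_j^{\pm1}\rangle,\qquad
\mathcal L_2=\mathcal S\otimes\bigotimes_{j\ge3}\C\langle x_j,T_j^{\pm1}\rangle
\]
of $\Diff_n$. Choose a general point $\alpha\in\C^n$ of the hyperplane $x_1=0$ if $i=1$, and of $x_1=x_2$ if $i=2$. Let $W_\alpha\cong\Z/2$ be its stabilizer in $W$. Let $o\in\operatorname{Spec}\gr\mathcal L_i$ be the point with $x_j=\alpha_j$ and $T_j=1$; for $i=1$ its first component is instead the singular point of $\C^2/\Gamma$. The completion of $R(\mathcal L_i)$ at $o$ is $B(A_i(\bc(m,t)))$. For $i=1$ this is Proposition~\ref{prop:rank1}, and for $i=2$ it follows by splitting off the center of mass.

Let $\Sigma$ be the set of $W_\alpha$-invariant polynomials whose leading form does not vanish at $\alpha$. It is a left Ore set in $\mathcal L_i$. Indeed, let $D\in\mathcal L_i$ and $h\in\Sigma$, and let $r_h$ be right multiplication by $h$. Then $\prod_\mu(r_h-T^\mu(h))D=0$, where $\mu$ runs over the shifts occurring in $D$. Expanding the product gives $h'D=D'h$, with $h'=\prod_\mu T^\mu(h)\in\Sigma$ and $D'\in\mathcal L_i$.

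We claim that $\A_n\subset\Sigma^{-1}\mathcal L_i$. It suffices to consider $b(f)$. Let $i=2$. The sums of the terms with $a\in\{1,2\}$ and with $a\in\{-1,-2\}$ have the form \eqref{eq:GL2}, after left multiplication by an element of $\Sigma$. The other terms have $W_\alpha$-invariant coefficients with denominators in $\Sigma$. Now let $i=1$. The same remark applies to the terms with $|a|\ge2$. The sum of the terms with $a=\pm1$, multiplied by $\prod_{j\ge2}(x_1^2-x_j^2)$, differs from an element of $\mathcal L_1$ by a rational function. So $b(f)$ differs from an element of $\Sigma^{-1}\mathcal L_1$ by a rational function. Applying both operators to $1$ shows that this function lies in $\Sigma^{-1}\C[x_1,\dots,x_n]^{W_\alpha}$. The claim follows.

The homogenized elements of $\Sigma$ are invertible in the completion of $R(\mathcal L_i)$ at $o$. So the claim gives a homomorphism from $R(\A_n)$ to this completion. Modulo $\hbar$ it is the pullback along the natural rational map $\operatorname{Spec}\gr\mathcal L_i\dashrightarrow\Sym^n(\C^2/\Gamma)$. This map is \'etale at $o$ and sends $o$ to the $i$th leaf. The induced map of completed Rees algebras is thus an isomorphism modulo $\hbar$. Both algebras are complete and flat over $\C[[\hbar]]$, so it is an isomorphism.
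\end{proof}

\subsection{Proof of Theorem~\ref{thm:SRA}}\label{subsec:proofSRA}

Let $n\ge2$ and $\bc=\bc(m,t)$. By Proposition~\ref{prop:coulomb} and (L1), $\A_n\cong eH_{\bc'}(\Gamma_n)e$ as quantizations, for some $\bc'$. By (L2) and Lemmas~\ref{lem:rigid}--\ref{lem:slices}, there are filtered isomorphisms $A_i(\bc')\cong A_i(\bc)$ for $i=1,2$.

Each of them induces a graded Poisson automorphism of $\C[X,Y]^{G_i}$, which lifts to an element of the normalizer of $G_i$ in $SL_2(\C)$. For $i=2$, the group $SL_2(\C)$ acts on $A_2(\bc)$, so we may assume that this automorphism is trivial. For $i=1$, the normalizing element acts diagonally on $V$, normalizes $\Gamma_n$ and fixes the transpositions. Twisting $\bc'$ by it changes neither the filtered algebra $eH_{\bc'}(\Gamma_n)e$ nor $A_2(\bc')$. So we may assume that $A_i(\bc')\cong A_i(\bc)$ as quantizations for both $i$. Now (L1) gives $eH_{\bc'}(\Gamma_n)e\cong eH_\bc(\Gamma_n)e$. \qed

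\section{A Drinfeld type presentation}\label{sec:main}

In this section we formulate the relations among the operators \eqref{eq:gens}, and prove that no others survive as $n\to\infty$.

\subsection{The algebra $\Y$}

Given elements $b_k$ $(k\ge0)$ of an algebra, define linear maps $B_r$ on $\C[z_1,\dots,z_r]$ by
\[
B_r(z_1^{k_1}\cdots z_r^{k_r})=b_{k_1}\cdots b_{k_r},
\]
and write $b=B_1$. Functions of $u$ are expanded in powers of $u^{-1}$, and $\CT$ denotes the coefficient of $u^0$.

\begin{definition}\label{def:Y}
Let $\Y$ be the algebra over $\C[m_1,\dots,m_N,t,\nu]$ generated by $P(x^{2k})$ for $k\ge1$ and $b_k$ for $k\ge0$, with the relations below. We extend $P$ linearly, with $P(1)=\nu$, and put
\[
\Psi(u)=\exp P\big(\log\psi(u-x)+\log\psi(u+x)\big),\qquad\Theta(u)=p(u)p(-u)\Psi(u).
\]
For $q,q'\in\C[x^2]$ and symmetric polynomials $f$ in $1$, $2$ and $3$ variables respectively, the relations are
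\begin{align}
[P(q),P(q')]&=0,\label{R1}\\
[b(f),P(q)]&=b\Big(\big(q(z+\hf)-q(z-\hf)\big)f\Big),\label{R2}\\
B_2\big(g(z_1-z_2)f\big)&=p(0)\,b\big(f(z,0)\big)+\frac14\CT f(u,-u)\,p(u)p(-u)\frac{\Psi(u)-1}{\beta},\label{R3}\\
B_3\big((z_1-2z_2+z_3)f\big)&=\CT\,\Theta(u)\,b\Big(\frac{z\,f(u,-u,z)}{g(z+u)g(z-u)}\Big).\label{R4}
\end{align}
We write $\Y(m,t,\nu)$ for the specializations of $\Y$.
\end{definition}

The series $\Psi(u)-1$ is divisible by $\beta$, so \eqref{R3} makes sense. If $f=\sum f_{ijk}z_1^iz_2^jz_3^k$ is symmetric, then
\begin{equation}\label{eq:Lie}
B_3\big((z_1-2z_2+z_3)f\big)=\sum f_{ijk}\,[b_i,[b_j,b_{k+1}]].
\end{equation}
We define $b_{j,k}\in\Y$ by \eqref{eq:roots}.

We recall the deformed double current algebra in its ultraproduct form \cite{EKR23}. Fix a nonprincipal ultrafilter $\mathcal F$ on the positive integers, and a sequence of parameters $\bc_n=\bc(m^{[n]},t^{[n]})$. Let $\mathbb K$ be the ultrapower of $\C$, and let $m,t,\nu$ be the classes of the sequences $m^{[n]},t^{[n]},n$. The deformed double current algebra is the $\mathbb K$-algebra
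\[
\mathcal D(m,t,\nu)=\bigcup_d\ \prod\nolimits_{\mathcal F}F_d\big(eH_{\bc_n}(\Gamma_n)e\big).
\]
Through an isomorphism $\mathbb K\cong\C$, this covers all complex $m,t$ and all transcendental ranks $\nu$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The ordered monomials in the $P(x^{2k})$ $(k\ge1)$ and the $b_{j,k}$ $(j\ge1,k\ge0)$, for any total order in which the former come first, are a basis of $\Y$ over $\C[m,t,\nu]$.
\item For all $n$, $m$ and $t$, the algebra $eH_{\bc(m,t)}(\Gamma_n)e$ is a quotient of $\Y(m,t,n)$.
\item There is an isomorphism of $\mathbb K$-algebras $\Y(m,t,\nu)\cong\mathcal D(m,t,\nu)$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{subsec:proofmain}. It depends on the next proposition, which is proved in Section~\ref{sec:verify}.

\begin{proposition}\label{prop:hom}
The formulas \eqref{eq:gens} define a homomorphism $\Phi_n:\Y(m,t,n)\to\A_n(m,t)$.
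\end{proposition}

\subsection{The leading terms of the relations}

Let $\fw=\bigoplus_{j\ge1}\xi^j\C[x]$, a Lie algebra under the Poisson bracket. We call $j$ the weight. Presentations of deformations of $U(\fw)$ are given in \cite{AS13,Ts17}. To cover all $t$ we need the undeformed statement.

\begin{lemma}\label{lem:Lie}
The Lie algebra $\fw$ is presented by the generators $b_k=\xi x^k$ and the relations
\begin{equation}\label{eq:top}
B_2\big((z_1-z_2)^3f\big)=0,\qquad B_3\big((z_1-2z_2+z_3)f\big)=0\qquad(f\text{ symmetric}).
\end{equation}
\end{lemma}

\begin{proof}
Put $E_j(v)=\xi^je^{vx}$, so that
\[
[E_i(v),E_j(v')]=(iv'-jv)E_{i+j}(v+v').
\]
By \eqref{eq:Lie}, the relations \eqref{eq:top} are the Lie relations
\begin{equation}\label{eq:top2}
\begin{gathered}
(\partial_{v_1}-\partial_{v_2})^3[E_1(v_1),E_1(v_2)]=0,\\
\sum_{\text{cyclic}}\big[E_1(v_1),(\partial_{v_2}-\partial_{v_3})[E_1(v_2),E_1(v_3)]\big]=0.
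\end{gathered}
\end{equation}
They hold in $\fw$, and $\fw$ is generated in weight $1$.

Suppose that the map from the presented Lie algebra onto $\fw$ has a kernel, of lowest weight $M\ge2$. Then $\fw$ has a central extension by a line of weight $M$ that is generated in weight $1$ and satisfies \eqref{eq:top2}. Choose a graded linear section, and let $\eta$ be the resulting cocycle. Write
\[
\eta\big(E_i(v),E_{M-i}(v')\big)=\eta_i(y),\qquad s=v+v',\quad y=v-is/M,
\]
where $\eta_i$ is a power series in $y$ over $\C[[s]]$. Changing the section adds an arbitrary element of $y\,\C[[s]]$ to $\eta_1$. If $\eta_1=0$, the image of the section is stable under brackets with the generators, which contradicts generation in weight $1$. So it suffices to show that $\eta_1\in y\,\C[[s]]$.

All the equations below are homogeneous in the variables $y$, with coefficients independent of $s$. We may therefore assume that $\eta_i=\kappa_iy^d$ with $\kappa_1=1$, and we must show that $d=1$.

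If $M=2$, the first relation in \eqref{eq:top2} gives $d\le2$, and $d$ is odd by antisymmetry. If $M=3$, the second relation gives $y_1^d+y_2^d+y_3^d=0$ whenever $y_1+y_2+y_3=0$. The point $(1,1,-2)$ forces $d=1$.

Let $M\ge4$. The Jacobi identity for the weights $(1,1,M-2)$ reads
\[
\big(y_1+(M-1)y_2\big)y_1^d-\big(y_2+(M-1)y_1\big)y_2^d=\kappa_2(y_1-y_2)(y_1+y_2)^d.
\]
If $d\ge2$, the coefficients of $y_1^{d+1}$ and $y_1^dy_2$ give $\kappa_2=1$ and $d=M$. The coefficient of $y_1^{d-1}y_2^2$ then gives $d(d-3)=0$, a contradiction. If $d=0$, we get $\kappa_2=2-M$. But the Jacobi identity for the weights $(1,2,M-3)$, at $(y_1,y_2,y_3)=(1,2,-3)$, gives $\kappa_2=2$. Hence $d=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proofmain}

Part (2) follows from Proposition~\ref{prop:hom} and Theorem~\ref{thm:SRA}.

We show that the monomials in (1) span $\Y$. As in \cite{LW21}, we pass to an associated graded algebra in which the inhomogeneous terms disappear. Filter $\Y$ by the number of factors $b_k$. By \eqref{R1}--\eqref{R2}, $\gr\Y$ is spanned by products of a monomial in the $P(x^{2k})$ and an element of the subalgebra $\Y^+$ generated by the $b_k$. In $\Y^+$ the left sides of \eqref{R3} and \eqref{R4} vanish. Now filter $\Y^+$ by giving $b_k$ degree $k$. The relations \eqref{eq:top} hold in the associated graded, which is therefore a quotient of $U(\fw)\otimes\C[m,t,\nu]$ by Lemma~\ref{lem:Lie}. In $\fw$, the element $b_{j,k}$ is a nonzero multiple of $\xi^jx^k$. The PBW theorem for $\fw$ and induction along the two filtrations give the spanning property.

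The symbols of the images of these monomials under $\Phi_n$ are the monomials in the $\varphi^{(n)}$, for $\varphi$ in \eqref{eq:basisO}. A monomial of degree at most $d$ has at most $d$ factors. So for $n\ge d$, and for all $m$ and $t$,
\begin{equation}\label{eq:stable}
\text{the images of the monomials of degree at most $d$ form a basis of }F_d\A_n.
\end{equation}
The coefficients of a linear relation among the monomials in $\Y$ therefore vanish at $(m,t,n)$ for all $m$, $t$ and all large $n$. They are polynomials, so they are zero. This proves (1).

Each defining relation involves finitely many generators, with coefficients polynomial in $m,t,\nu$. So the maps $\Phi_n$, composed with the filtered isomorphisms of Theorem~\ref{thm:SRA}, define a homomorphism $\Y(m,t,\nu)\to\mathcal D(m,t,\nu)$. By \eqref{eq:stable} it carries the basis in (1) to a basis. This proves (3). \qed

\section{Verification of the relations}\label{sec:verify}

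In this section we prove Proposition~\ref{prop:hom}. Relations \eqref{R1} and \eqref{R2} are immediate from \eqref{eq:gens}, since $q(z+\frac12)-q(z-\frac12)$ vanishes at $z=0$. We obtain the other two from the residue theorem. Both sides are polynomial in $t$, so we may assume that $t$ is generic.

\subsection{Preliminary identities}

Put
\begin{equation}\label{eq:shift}
\tb(f)=b(f)-\frac{p(0)}{2\beta}f(0),
\end{equation}
and define $\tB_r$ from $\tb$ as $B_r$ was defined from $b$.

\begin{lemma}\label{lem:shift}
If $\beta\ne0$, then \eqref{R3} is equivalent to \eqref{I2}, and \eqref{R4} is equivalent to \eqref{I3}.
\end{lemma}

\begin{proof}
Since $g(z)+g(-z)=2\beta$, we have
\[
\tB_2\big(g(z_1-z_2)f\big)=B_2\big(g(z_1-z_2)f\big)-p(0)\,b\big(f(z,0)\big)+\frac{p(0)^2f(0,0)}{4\beta}.
\]
The last term is $\frac1{4\beta}\CT f(u,-u)p(u)p(-u)$, which gives the first assertion. The shift \eqref{eq:shift} does not change the left side of \eqref{R4}, by \eqref{eq:Lie}. It does not change the right side either, since the argument of $b$ vanishes at $z=0$.
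\end{proof}

We now work in $\Diff_n$, with $z_0=0$ and $T_0=1$. Here $\Psi(u)=\prod_{a\in I}\psi(u-x_a)$, and
\begin{equation}\label{eq:expand}
\begin{gathered}
\tB_r(F)=\sum_{a_1,\dots,a_r\in I\cup\{0\}}F(w_1,\dots,w_r)\,D_{a_1}\cdots D_{a_r},\\
\text{where}\quad w_j=T_{a_1}\cdots T_{a_{j-1}}(z_{a_j}).
\end{gathered}
\end{equation}
The function $\Theta(u)$ is even and rational. Its finite poles are simple, and lie at $u=\pm z_a$ for $a\in I$.

\begin{lemma}\label{lem:identities}
Let $a,c\in I\cup\{0\}$. Put $\varepsilon_a=1$ for $a\in I$, and $\varepsilon_0=\frac12$. Then
\begin{align}
D_cD_a&=S(z_a-z_c)D_aD_c\qquad\text{if }|a|\ne|c|,\label{eq:exchange}\\
g(2z_a)D_aD_{-a}&=\varepsilon_a\Res_{u=z_a}\frac{\Theta(u)\,du}{2\beta u},\label{eq:contract}\\
T_c(\Theta(u))&=S(u-z_c)S(-u-z_c)\Theta(u).\label{eq:TTheta}
\end{align}
\end{lemma}

\begin{proof}
The function $\psi$ is even and satisfies
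\[
\psi(y+\hf)=\frac{(y+t)(y+1-t)}{y(y+1)},\qquad\frac{\psi(y-\hf)}{\psi(y+\hf)}=S(y).
\]
The second formula gives \eqref{eq:TTheta}, and also \eqref{eq:exchange} when $a$ or $c$ is $0$. For $a,c\in I$ with $|a|\ne|c|$, the first formula and \eqref{eq:D} show that $D_aD_c$ is $\psi(z_a-z_c+\frac12)$ times an operator symmetric in $a$ and $c$. This gives \eqref{eq:exchange}.

For $a\in I$ and $z=z_a$, we find in the same way
\[
D_aD_{-a}=\frac{p(z)p(-z)}{(2z-1)(2z)^2(2z+1)}\prod_{c\in I,\ c\ne\pm a}\psi(z-x_c).
\]
Two factors of $\Psi(u)$ are missing from this product. The factor $\psi(u-x_a)$ has residue $\beta$ at $u=z$. The factor $\psi(u+x_a)$ takes there the value $g(2z)/\big((2z-1)2z(2z+1)\big)$. This proves \eqref{eq:contract} for $a\in I$. For $a=0$ it follows from $D_0^2=\Theta(0)/4\beta^2$ and $g(0)=\beta$.
\end{proof}

\subsection{Relation \eqref{R3}}

Expand the left side of \eqref{I2} by \eqref{eq:expand}. If $|a|\ne|c|$, the terms $(a,c)$ and $(c,a)$ cancel by \eqref{eq:exchange}. For a term $(a,a)$ with $a\in I$ we have $w_1-w_2=-1$, and $g(-1)=0$. For a term $(a,-a)$ we have $(w_1,w_2)=(z_a,-z_a)$. By \eqref{eq:contract}, these last terms add up to
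\[
\sum_{a\in I\cup\{0\}}\varepsilon_a\Res_{u=z_a}\frac{f(u,-u)\Theta(u)\,du}{2\beta u}.
\]
The differential is invariant under $u\mapsto-u$, so this is half the sum of all its finite residues. That is the right side of \eqref{I2}.

\subsection{Relation \eqref{R4}}

For $c\in I$, put $w=z_c$ and
\[
\Omega_c=\frac{2w\,f(u,-u,w)\,\Theta(u)}{g(w+u)g(w-u)}\,\frac{du}u .
\]
This differential is invariant under $u\mapsto-u$. The zeros $\pm(w-t)$ and $\pm(w+t-1)$ of its denominator are also zeros of $\Theta(u)$. So its finite poles lie at $0$, at $\pm z_a$ for $a\in I$, and at $\pm(w+1)$. The right side of \eqref{I3} is therefore
\begin{equation}\label{eq:RHS}
\sum_{c\in I}\Big(\Res_{u=z_c+1}\Omega_c+\sum_{a\in I\cup\{0\}}\varepsilon_a\Res_{u=z_a}\Omega_c\Big)D_c .
\end{equation}
We expand the left side by \eqref{eq:expand} and match its terms with these residues.

\subsubsection{Triples whose absolute values are not all equal}

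Consider an ordered pair $(a_1,a_2)$, with values $(w_1,w_2)$ as in \eqref{eq:expand}. Let $c$ be an index with $|c|\ne|a_1|,|a_2|$, and put $w=z_c$. By \eqref{eq:exchange}, the three ways of inserting $c$ into the pair contribute $K\,f(w_1,w_2,w)D_{a_1}D_{a_2}D_c$, where
\begin{align*}
K&=(w_1-2w_2+w)+(w_1-2w+w_2)S(w_2-w)\\
&\qquad+(w-2w_1+w_2)S(w_1-w)S(w_2-w).
\end{align*}
We claim that
\begin{equation}\label{eq:K}
K=g(w_1-w_2)\,\frac{2\beta\,(2w-w_1-w_2)}{g(w-w_1)g(w-w_2)}.
\end{equation}
Both sides are invariant under translation, so we may take $(w_1,w_2)=(u,-u)$. Put $G_\pm=g(w\pm u)-\beta$. Then $S(\mp u-w)=(G_\pm-\beta)/(G_\pm+\beta)$, and
\begin{align*}
g(w+u)g(w-u)K&=\beta\big(6u(G_++G_-)-2w(G_+-G_-)\big)+4\beta^2w\\
&=4\beta w\big(8u^3+2(\beta-1)u+\beta\big)=4\beta w\,g(2u).
\end{align*}
This proves \eqref{eq:K}.

Thus $K$ is $g(w_1-w_2)$ times a symmetric function of $w_1,w_2$. As for \eqref{R3}, the triples with three distinct absolute values cancel, and the pairs $(a,a)$ with $a\in I$ contribute nothing. A pair $(a,-a)$ contributes nothing if $c=0$. If $c\in I$, it contributes $\varepsilon_a(\Res_{u=z_a}\Omega_c)D_c$ by \eqref{eq:contract}. This accounts for the terms of \eqref{eq:RHS} with $a\ne\pm c$.

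\subsubsection{Triples whose absolute values are all equal}

For a constant triple, the factor $w_1-2w_2+w_3$ vanishes. For each $c\in I$, with $w=z_c$, three triples remain.
\[
\begin{array}{c|c|c|c}
(a_1,a_2,a_3)&(w_1,w_2,w_3)&w_1-2w_2+w_3&\text{pole}\\\hline
(c,-c,c)&(w,-w,w)&4w&w=z_c\\
(-c,c,c)&(1-w,w-1,w)&3-2w&1-w=z_{-c}\\
(c,c,-c)&(w,w+1,-w-1)&-3-2w&w+1
\end{array}
\]
We claim that each of them contributes $(\Res\Omega_c)D_c$, with the residue taken at the pole shown.

In the first two rows, apply \eqref{eq:contract} to the first two factors. In the third row, write $D_cD_cD_{-c}=T_c(D_cD_{-c})D_c$ and apply \eqref{eq:contract}. There we also use
\[
\frac{\Theta(u)}{g(w+u)g(w-u)}=\frac{T_c(\Theta(u))}{g(u-w)g(-u-w)},
\]
which is \eqref{eq:TTheta}. The three claims then reduce to
\begin{gather*}
\frac{4w}{2\beta\,g(2w)}=\frac{2w}{g(2w)g(0)},\qquad
\frac{3-2w}{2\beta\,g(2-2w)}=\frac{2w}{g(1)g(2w-1)},\\
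\frac{-3-2w}{2\beta\,g(2+2w)}=\frac{2w}{g(1)g(-2w-1)}.
\end{gather*}
The first holds because $g(0)=\beta$. Since $g(1)=2\beta$, both sides of the second equal $1/\big(2\beta(2w-1-t)(2w-2+t)\big)$. The third is the second with $w$ replaced by $-w$.

All the terms of \eqref{eq:RHS} are now accounted for. By Lemma~\ref{lem:shift}, this completes the proof of Proposition~\ref{prop:hom}. \qed

\section{A variant of the presentation and consequences}\label{sec:variants}

In this section we remove most of the parameters from the presentation, and record what Theorem~\ref{thm:SRA} gives in finite rank.

\subsection{Presentation with two parameters}

Put $\theta=2\beta\nu-\sum_km_k^2$, and write
\[
\Theta(u)=(-1)^Nu^{2N}\Big(1+\theta u^{-2}+\sum_{k\ge2}\theta_ku^{-2k}\Big).
\]

\begin{theorem}\label{thm:variant}
Let $t\ne0,1$. Then $\Y(m,t,\nu)$ is generated by the $\tb(z^k)$ $(k\ge0)$ and the commuting elements $\theta_k$ $(k\ge2)$, with defining relations \eqref{I1}--\eqref{I3}.
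\end{theorem}

\begin{proof}
The coefficient of $u^{-2k-2}$ in $\log\Psi(u)$ is $2\beta(2k+1)P(x^{2k})$, plus a linear combination of the $P(x^{2l})$ with $l<k$. Since $\beta\ne0$, passing from the $P(x^{2k})$ to the $\theta_{k+1}$ is an invertible change of generators. Relation \eqref{R2} is not affected by the shift \eqref{eq:shift}. It is equivalent to the single identity
\[
[\tb(f),\log\Psi(u)]=\tb\big(f\log(S(u-z)S(-u-z))\big),
\]
and \eqref{I1} is the exponentiated form of this identity. The other two relations were treated in Lemma~\ref{lem:shift}.
\end{proof}

\begin{corollary}\label{cor:triality}
Let $t\ne0,1$. Up to isomorphism, the algebras $\Y(m,t,\nu)$ and $\mathcal D(m,t,\nu)$ depend only on $N$ and the pair $(t,\theta)$. They are unchanged under the action of $S_3$ generated by
\[
(t,\theta)\mapsto(1-t,\theta),\qquad(t,\theta)\mapsto(1/t,\ \theta/t^2).
\]
\end{corollary}

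\begin{proof}
The presentation in Theorem~\ref{thm:variant} involves only $N$, $\theta$ and the polynomial $g=g_t$, and we have $g_{1-t}=g_t$. For $\tau=-t$ we have $g_t(\tau y)=\tau^3g_{1/t}(y)$. The substitution
\[
\Theta(\tau u)=\tau^{2N}\Theta'(u),\qquad\tb(f(z))=\tau^{N-3}\,\tb'(f(\tau z))
\]
therefore turns \eqref{I1}--\eqref{I3} into the same relations for $(1/t,\theta/t^2)$. The statement for $\mathcal D$ follows from Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Finite rank}

\begin{corollary}\label{cor:skew}
For every $\bc$, the algebra $eH_\bc(\Gamma_n)e$ contains $\Lambda_n$, is a free module over it, and acts faithfully on it by difference operators. Its skew field of fractions is isomorphic to that of the $\Gamma_n$-invariants in the Weyl algebra of $V$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:SRA}, Proposition~\ref{prop:coulomb}, Lemma~\ref{lem:poly} and (C2). By (C2), the skew field is that of $\Diff_n^W$, which does not depend on $\bc$. Now take $\bc=0$.
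\end{proof}

\end{document}
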